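# Beating the 4^k bound for independent set on graphs of boolean-width k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a decomposition of boolean-width $k$, Maximum Weight Independent Set (MWIS) is known to be solvable in time $2^{2k}n^{O(1)}$. Vatshelle, Langedal and Großmann recently matched this bound in their expand-and-reduce framework. We lower $2^{2k}$ to $2^{7k/4}$, both for the running time and, with one additional local rule, for the number of expand-and-reduce steps. The same algorithm improves $n^{2w}$ to $n^{3w/2}$ for mim-width $w$, and $2^{r^2/2}$ to $2^{r^2/3}$ for rank-width $r$. We also prove unconditionally that no strategy using these rules has a better exponent than ours. That exponent is an extremal constant between $\log_2 3$ and $7/4$.

## 1. Introduction

Let $G$ be a graph on $n$ vertices with positive weights $\omega$, and let $\alpha(G)$ be the maximum weight of an independent set.

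### Previous results

Bui-Xuan, Telle and Vatshelle [2] solve MWIS in time $2^{2k}n^{O(1)}$, given a decomposition of boolean-width $k$. Their tables have $2^k$ entries, and two tables are joined by trying all pairs of entries. The same join gives time $n^{2w+O(1)}$ for mim-width $w$ [2, 4] and $2^{r^2/2+O(r)}n^{O(1)}$ for rank-width $r$ [2, 3]. To my knowledge, these are the best known exponents. The Exponential Time Hypothesis excludes time $2^{o(r^2)}n^{O(1)}$ [5].

Vatshelle, Langedal and Großmann [1] solve MWIS with three local rules.

* **Edge expansion.** For non-adjacent $a,b$, add the edge $ab$ and a new vertex of weight $\omega(a)+\omega(b)$ adjacent to $N[a]\cup N[b]$.
* **Domination.** If $u,v$ are adjacent, $N[u]\subseteq N[v]$ and $\omega(u)\ge\omega(v)$, delete $v$.
* **Clique fold.** If $N(v)$ is a clique and $v$ is lighter than all its neighbours, delete $v$ and subtract $\omega(v)$ from their weights. This lowers $\alpha$ by $\omega(v)$.

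They prove that a graph of boolean-width $k$ can be reduced to one vertex with at most $2^{2k}n$ edge expansions, together with dominations. They ask which orders of operations need fewer expansions.

### New results

A node of a decomposition splits the vertices into three parts. We show that the join only needs the maximal independent sets of the tripartite graph between these parts, and that there are few of them.

Write $\operatorname{mis}(H)$ for the number of maximal independent sets of $H$. Write $\mu(X)$ for the number of distinct unions of neighbourhoods across the cut $(X,\bar X)$.

**Theorem 1.** Let $H$ be an $n$-vertex tripartite graph with parts $A,B,C$. Consider the three cuts that separate one part from the other two.

* (a) $\operatorname{mis}(H)^4\le\mu(A)^3\mu(B)^2\mu(C)^2$.
* (b) If none of the cuts has an induced matching with more than $w$ edges, then $\operatorname{mis}(H)\le 2n^{\lfloor 3w/2\rfloor}$.
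* (c) If each cut has rank at most $r$ over $\mathbb F_2$, then $\operatorname{mis}(H)\le 48(r+1)^2\,2^{r^2/3}$.

Put $\mu(H)=\max\{\mu(A),\mu(B),\mu(C)\}$. Let $\theta$ be the least real number such that $\operatorname{mis}(H)\le\mu(H)^\theta$ for all tripartite $H$. The triangle and Theorem 1(a) give
$$\log_2 3\le\theta\le 7/4 .$$

**Theorem 2.** There is a deterministic algorithm that, given $G$ and a decomposition of boolean-width at most $k$, where $k\ge1$, solves MWIS in time $O(2^{\theta k}k\,n\log n+2^kn^3)$. Up to a fixed polynomial factor in $n$, its running time satisfies the bounds in the last column below.

| Width of the given decomposition | Previous bound | New bound |
|---|---|---|
| boolean-width $k$ | $4^k$ | $2^{7k/4}<3.364^k$ |
| mim-width $w$ | $n^{2w}$ | $n^{\lfloor 3w/2\rfloor}$ |
| rank-width $r$ | $2^{r^2/2+O(r)}$ | $2^{r^2/3}$ |

To obtain the same saving in expand-and-reduce, we add one rule. It is a weighted, batched form of the edge insertion/deletion rule of Butz, Hammer and Haussmann [6]; see also [7].

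* **Partial domination.** Let $u,v$ be adjacent with $\omega(u)\ge\omega(v)$. Let $S$ be a set of vertices outside $N[u]\cup N[v]$, each adjacent to all of $N(u)\setminus N[v]$. Add all edges from $v$ to $S$.

This preserves $\alpha$. An independent set that contains $v$ and meets $S$ avoids $N(u)\setminus N[v]$, so $v$ can be exchanged for $u$. Like domination, one application is justified by a single exchange.

A *step* is one application of a rule.

**Theorem 3.** A graph of boolean-width at most $k$ can be reduced to a single vertex by edge expansions, dominations and partial dominations, in either of the following ways:

* (a) with at most $9\cdot2^{7k/4}n$ steps in total;
* (b) with at most $2^{\theta k}n$ edge expansions and $O(2^{\theta k}n+2^kn^3)$ steps in total.

**Theorem 4.** For every $\varepsilon>0$ there are arbitrarily large $k$ and weighted graphs of boolean-width at most $k$, on $O_\varepsilon(k^2)$ vertices, with the following properties. Every reduction to at most one vertex by the four rules takes at least $2^{(\theta-\varepsilon)k}$ steps. Every such reduction by the three rules of [1] uses at least $2^{(\theta-\varepsilon)k}$ edge expansions.

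Thus $\theta$ is exactly the optimal exponent for the four rules.

## 2. Preliminaries

For $S\subseteq V=V(G)$, let $N(S)$ be the set of vertices with a neighbour in $S$. For $X\subseteq V$, put $\bar X=V\setminus X$ and define
$$L(X)=\{X\setminus N(Y):Y\subseteq\bar X\},\qquad \mu(X)=|L(X)|.$$
If $P=X\setminus N(Y)$ with $Y\subseteq\bar X$, we call $Y$ a *generator* of $P$. Induced matchings and the rank of a cut refer to the bipartite graph of edges crossing it.

A *decomposition* is a rooted binary tree whose leaves are the vertices of $G$. Let $V_t$ be the set of leaves below a node $t$. The boolean-width, mim-width and rank-width of the decomposition are the maxima, over its cuts $(V_t,\bar V_t)$, of $\log_2\mu(V_t)$, the size of a largest induced matching, and the rank over $\mathbb F_2$. The width of a graph is the minimum over its decompositions.

We use three standard facts [2, 3, 4].

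**(F1)** $L(X)$ is closed under intersection. For $P\in L(X)$, the set $P^*=\bar X\setminus N(P)$ contains every generator of $P$, so $P=X\setminus N(P^*)$. Hence $P\mapsto P^*$ is a bijection from $L(X)$ to $L(\bar X)$.

**(F2)** Every vertex of an inclusion-minimal generator $Y$ has a private neighbour in $X$. This gives an induced matching of size $|Y|$, and distinct subsets of $Y$ generate distinct sets. So $|Y|\le\log_2\mu(X)$. It also follows that $\mu(X)\le n^w$ if induced matchings of the cut have at most $w$ edges.

**(F3)** $\mathbb F_2^r$ has at most $4\cdot2^{d(r-d)}$ subspaces of dimension $d$. The set $X\setminus N(Y)$ depends only on the span of the rows of $Y$ in the matrix of the cut. So a cut of rank at most $r$ has $\mu(X)\le4(r+1)2^{r^2/4}$.

At an internal node $t$, let $A$ and $B$ be the leaf sets of the two children, and let $C=\bar V_t$. Let $H_t$ be obtained from $G$ by deleting all edges inside $A$, inside $B$ and inside $C$. Its three cuts are cuts of the decomposition.

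In a tripartite graph, write $M_A,M_B,M_C$ for the intersections of a set $M$ with the parts. Then $M$ is a maximal independent set if and only if $(a,b,c)=(M_A,M_B,M_C)$ satisfies
$$a=A\setminus N(b\cup c),\qquad b=B\setminus N(a\cup c),\qquad c=C\setminus N(a\cup b).\tag{1}$$
In particular $a\in L(A)$, $b\in L(B)$, $c\in L(C)$, and any two of these determine the third.

## 3. Proof of Theorem 1

### (a) Boolean-width

We count 4-cycles in two ways, in the spirit of Katz and Tao [9].

Let $E\subseteq L(A)\times L(B)$ consist of the pairs $(M_A,M_B)$, where $M$ is a maximal independent set. Then $|E|=m:=\operatorname{mis}(H)$. Let $Q$ be the number of quadruples $(a,a',b,b')$, with repetitions allowed, such that $(a,b),(a,b'),(a',b),(a',b')\in E$.

View $E$ as a bipartite graph. Two applications of Cauchy–Schwarz give
$$Q=\sum_{a,a'}\operatorname{codeg}(a,a')^2\ge\frac{\big(\sum_b\deg(b)^2\big)^2}{\mu(A)^2}\ge\frac{m^4}{\mu(A)^2\mu(B)^2}.$$

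Encode a quadruple by
$$U=A\setminus N(b\cup b'),\qquad c=C\setminus N(a\cup b),\qquad c'=C\setminus N(a'\cup b').$$
The set $a$ has no neighbour in $b\cup b'\cup c$. By (1),
$$a\subseteq U\setminus N(c)\subseteq A\setminus N(b\cup c)=a .$$
So $U$ and $c$ determine $a$, and hence $b$. In the same way, $U$ and $c'$ determine $a'$ and $b'$. Since $U\in L(A)$ and $c,c'\in L(C)$, we get $Q\le\mu(A)\mu(C)^2$. The two bounds on $Q$ prove (a). ∎

### (b) Mim-width

We may assume that $H$ has an edge, so that each part has at most $n^j$ subsets of size at most $j$. Let $(a,b,c)$ satisfy (1), and put
$$C_a=(C\cap N(a))\setminus N(b),\qquad C_b=(C\cap N(b))\setminus N(a).$$
Choose inclusion-minimal sets $R_a\subseteq a$ and $R_b\subseteq b$ with $C_a\subseteq N(R_a)$ and $C_b\subseteq N(R_b)$.

By minimality, each vertex of $R_a$ has a neighbour in $C_a$ that is adjacent to no other vertex of $R_a$. By the definition of $C_a$, that neighbour is adjacent to no vertex of $R_b$. The symmetric statement holds for $R_b$. So the cut $(A\cup B,C)$ has an induced matching of size $|R_a|+|R_b|$, and one of the two sets has size at most $\lfloor w/2\rfloor$.

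Since $c=C\setminus N(a\cup R_b)$, the pair $(a,R_b)$ determines the triple. So does the pair $(b,R_a)$. By (F2),
$$\operatorname{mis}(H)\le(\mu(A)+\mu(B))\,n^{\lfloor w/2\rfloor}\le 2n^{\lfloor 3w/2\rfloor}.\qquad∎$$

### (c) Rank-width

Number the parts $1,2,3$. Represent each vertex by its row in the adjacency matrix $\mathbf A$ of $H$ over $\mathbb F_2$. The rows of part $i$ span a space $W_i$ of dimension at most $r$. For $i\ne j$, the formula $\langle x^T\mathbf A,y^T\mathbf A\rangle=x^T\mathbf Ay$ defines a bilinear pairing of $W_i$ with $W_j$. Vertices in different parts are non-adjacent exactly when their vectors are orthogonal. By adding dimensions orthogonal to everything, assume $\dim W_i=r$.

Consider triples of pairwise orthogonal subspaces $S_i\le W_i$. The spans of a maximal independent set $M$ extend to an inclusion-maximal such triple. The vertices whose vectors lie in that triple form an independent set containing $M$, hence equal to $M$. So it suffices to count maximal triples.

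For a maximal triple, let $P_{ij}\le W_i$ be the space of vectors orthogonal to $S_j$, and put
$$x_i=r-\dim S_i,\qquad d_{ij}=\dim P_{ij}-\dim S_i .$$
Let $\{i,j,l\}=\{1,2,3\}$. Maximality gives $P_{ij}\cap P_{il}=S_i$. Hence $d_{ij}+d_{il}\le x_i$, and so $d_{ij}d_{il}\le x_i^2/4$. Regrouping the six factors,
$$\prod_i d_{ji}d_{li}=\prod_i d_{ij}d_{il}\le\prod_i x_i^2/4 .$$
Therefore some index $i$ satisfies
$$d_{ji}d_{li}\le x_i^2/4.\tag{2}$$

Fix this index and the values $x=x_i$ and $d=d_{ji}$, in at most $3(r+1)^2$ ways. There are at most $4\cdot2^{x(r-x)}$ choices of $S_i$, and $S_i$ determines $P=P_{ji}$ and $P'=P_{li}$.

Divide $P$ and $P'$ by the kernels of the pairing between them. This gives a non-degenerate pairing of two spaces of the same dimension $\rho$. By maximality, $S_j$ and $S_l$ contain the kernels, and their images are annihilators of each other. So $S_j$ determines $S_l$, and $d_{li}=\rho-d$. By (F3) and (2), there are at most $4\cdot2^{d(\rho-d)}\le4\cdot2^{x^2/4}$ choices of $S_j$.

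Finally, $x(r-x)+x^2/4\le r^2/3$ for all $x$. ∎

**Remark.** The constants $3/2$ and $1/3$ in (b) and (c) are best possible.

For (b), take $w$ even and place $w/2$ disjoint half graphs between each pair of parts. A half graph on $2s$ vertices has $s+1$ maximal independent sets and no induced matching of size two. This gives at least $(n/3w)^{3w/2}$ maximal independent sets.

For (c), let $6\mid r$, let each part be $\mathbb F_2^r$, and define adjacency by a symplectic form. Every ordered orthogonal decomposition into three subspaces of dimension $r/3$ is a maximal independent set. There are $|\mathrm{Sp}_r(2)|/|\mathrm{Sp}_{r/3}(2)|^3=\Theta(2^{r^2/3})$ of them.

## 4. Proof of Theorem 2

We use a word RAM with unit-cost addition and comparison of weights. Let $\mu=2^k$ and $m=\max_t\operatorname{mis}(H_t)$. We obtain the running time
$$O(mk\,n\log n+\mu n^3).\tag{3}$$
Theorem 2 then follows from the definition of $\theta$, Theorem 1, (F2) and (F3).

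Put $f(P)=\alpha(G[P])$. We compute $f(P)$ for all $P\in L(V_t)$, from the leaves upward. This is immediate at a leaf. At the root, $L(V)=\{V\}$.

**Lemma 5.** At an internal node $t$, every $P\in L(A\cup B)$ satisfies
$$f(P)=\max\{f(M_A)+f(M_B)\},$$
where $M$ ranges over the maximal independent sets of $H_t$ with $M_C\supseteq P^*$.

*Proof.* If $M_C\supseteq P^*$, then $M_A\cup M_B\subseteq P$ by (F1). There are no edges between $M_A$ and $M_B$, so $f(M_A)+f(M_B)\le f(P)$.

Conversely, let $I\subseteq P$ be independent in $G$. Then $I\cup P^*$ is independent in $H_t$. Extend it to a maximal independent set $M$ of $H_t$. Then $\omega(I)\le f(M_A)+f(M_B)$. ∎

**Preprocessing.** For each side $X$ of each cut of the decomposition, run breadth-first search from the set $X$ along the *transitions*
$$P\longmapsto P\setminus N(y),\qquad y\in\bar X.$$
Storing bit vectors in a trie, this takes time $O(\mu n^2)$. It produces a numbering of $L(X)$, a table of transitions, and a smallest generator of each member. By (F2), these generators have size at most $k$. Each $P^*$ is then found with at most $n$ table lookups.

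For $S\subseteq X$, call the stored generator of $\bar X\setminus N(S)$ the *proxy* of $S$. It has at most $k$ vertices and the same neighbours in $\bar X$ as $S$. It is found with $|S|$ lookups.

**Listing the maximal independent sets of $H_t$.** We add vertices one at a time, as in [8]. Assume $|B|\le|A|$. Write $B=\{v_1,\dots,v_s\}$ and $B_i=\{v_1,\dots,v_i\}$. Let $\mathcal M_i$ be the family of maximal independent sets of $H_t[A\cup B_i\cup C]$. Distinct members extend to distinct maximal independent sets of $H_t$, so $|\mathcal M_i|\le m$.

Every member of $\mathcal M_i$ has the form $a\cup(\beta\cap B_i)\cup c$, where $a\in L(A)$, $c\in L(C)$ and $\beta=B\setminus N(a\cup c)\in L(B)$. We store it as the pair of indices of $a$ and $c$.

In time $O(\mu n^2)$, precompute the proxies of all $a\in L(A)$, all $c\in L(C)$ and all sets $\beta\cap B_i$ with $\beta\in L(B)$. Given $(a,c)$, we can now find $\beta$ and test equations (1) for $H_t[A\cup B_i\cup C]$ with $O(k)$ lookups.

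To list $\mathcal M_0$, test the pairs $(a,C\setminus N(a))$ for $a\in L(A)$. Now let $M\in\mathcal M_i$ with $i\ge1$. If $v_i\notin M$, then $M\in\mathcal M_{i-1}$. Otherwise, extend $M\setminus\{v_i\}$ to some $M'\in\mathcal M_{i-1}$. By maximality, $M=(M'\setminus N(v_i))\cup\{v_i\}$. So it suffices to test
$$(a,c)\quad\text{and}\quad(a\setminus N(v_i),\,c\setminus N(v_i))$$
for each stored pair $(a,c)$ of $\mathcal M_{i-1}$. A trie removes duplicates in time $O(k)$ each. The listing takes time $O(mks+\mu n^2)$.

**Evaluating Lemma 5.** For each $c\in L(C)$, compute the maximum of $f(M_A)+f(M_B)$ over the listed sets with $M_C=c$, or $-\infty$ if there are none. In $L(C)$, a set $c$ is reachable from $c'$ by transitions exactly when $c\subseteq c'$. Propagating maxima along transitions, in order of decreasing set size, therefore leaves the value $f(P)$ at $P^*$. This takes time $O(m+\mu n)$.

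A vertex lies in the smaller child of at most $\log_2n$ nodes, so the values of $s$ sum to at most $n\log_2n$. This proves (3). Back pointers recover an optimal set. ∎

## 5. Proof of Theorem 3

Put $\mu=2^k$ and identify $V$ with $\{1,\dots,n\}$. Order the independent sets $I$ by weight, breaking ties by $\sum_{v\in I}2^v$, and call this order $\prec$. Let $\operatorname{opt}(P)$ be the $\prec$-largest independent subset of $P$. If $P,P'$ are disjoint and have no edges between them, then $\operatorname{opt}(P\cup P')=\operatorname{opt}(P)\cup\operatorname{opt}(P')$.

For $X=V_t$, put
$$K(X)=\{\operatorname{opt}(P):P\in L(X)\}\setminus\{\emptyset\}.$$
Say that $Q'$ *covers* $Q$ in $L(X)$ if $Q\subsetneq Q'$ and no member of $L(X)$ lies strictly between them. Let $D(X)$ be the set of pairs $(\operatorname{opt}(Q),\operatorname{opt}(Q'))$ such that $Q'$ covers $Q$ and the two entries are distinct and nonempty. Every $(a,a')\in D(X)$ has $a\prec a'$.

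**Lemma 6.**

1. $|D(X)|\le\min\{2\mu^{3/2},n\mu\}$.
2. Suppose $a\in K(X)$, $a\subseteq P\in L(X)$ and $a\ne\operatorname{opt}(P)$. Then some $(a,a')\in D(X)$ has $a'\subseteq P$.

*Proof.* Let $d(Q')$ be the number of sets covered by $Q'$. Since $L(X)$ is closed under intersection, two distinct members have at most one common cover. So $\sum d(Q')(d(Q')-1)\le\mu^2$, and Cauchy–Schwarz gives $\sum d(Q')\le\mu^{3/2}+\mu$.

If $Q'$ covers $Q$, then some vertex $y$ in a generator of $Q$ has a neighbour in $Q'$, which forces $Q=Q'\setminus N(y)$. So $d(Q')\le n$. This proves part 1.

For part 2, write $a=\operatorname{opt}(Q)$ with $Q\in L(X)$. Then $a=\operatorname{opt}(Q\cap P)$. Follow a chain of covers from $Q\cap P$ to $P$, and take the first cover at which $\operatorname{opt}$ changes. ∎

As in [1], we keep one clique for each processed subtree.

**Invariant.** The set $V$ is partitioned into blocks of the form $V_t$. For each block $X$, the current graph has a clique with vertex set $K(X)$, and it has no other vertices. A vertex $a$ has weight $\omega(a)$. Vertices of different blocks are adjacent exactly when $G$ has an edge between the two sets.

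The invariant holds initially, with singleton blocks. When $V$ is the only block, the graph is the single vertex $\operatorname{opt}(V)$. It remains to merge two sibling blocks $A,B$ with parent $t$.

### Adding many edges in few steps

Call $(a,b)\in K(A)\times K(B)$ *free* if $G$ has no edge between $a$ and $b$. Put $c(a,b)=C\setminus N(a\cup b)$.

Draw an *$A$-arc* from a free pair $(a,b)$ to $(a',b)$ if $(a,a')\in D(A)$ and $a'$ has no neighbour in $b\cup c(a,b)$. Then $(a',b)$ is free and $c(a',b)\supseteq c(a,b)$. Define *$B$-arcs* symmetrically.

**Lemma 7.** Suppose the current graph differs from the invariant only in that some free pairs have been made adjacent. Let $Z$ be a set of non-adjacent free pairs, each having an $A$-arc to a non-adjacent pair, possibly in $Z$. Then at most $|D(A)|$ partial dominations add exactly the edges in $Z$. The same holds for $B$-arcs and $D(B)$.

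*Proof.* Choose one such arc for each pair in $Z$. Process the elements $(a,a')$ of $D(A)$ in increasing $\prec$-order of $a$. For each, apply partial domination with $v=a$ and $u=a'$, where $S$ is the set of $b$ for which $(a,b)\to(a',b)$ is a chosen arc.

We check that the rule applies. The vertices $a,a'$ are adjacent and $\omega(a')\ge\omega(a)$. Each $b\in S$ is still non-adjacent to $a$. It is also still non-adjacent to $a'$, because $a\prec a'$ and so the process has not yet added any edge at $a'$.

Let $z$ be a neighbour of $a'$ outside the closed neighbourhood of $a$. If $z\in K(B)$, then $z$ is adjacent to $b$. Otherwise $z\subseteq C$, and $z$ contains a $G$-neighbour of the set $a'$. This neighbour is outside $c(a,b)$ and has no edge to $a$, so it has an edge to $b$. Again $z$ is adjacent to $b$. ∎

### Levels

Let $F_0$ be the set of pairs $(\operatorname{opt}(M_A),\operatorname{opt}(M_B))$ with both entries nonempty, where $M$ is a maximal independent set of $H_t$. These pairs are free, and $|F_0|\le\mu^\theta$.

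For $i\ge1$, the *arcs of type $i$* are the $B$-arcs if $i$ is odd and the $A$-arcs if $i$ is even. Let $F_i$ be the set of free pairs that reach $F_{i-1}$ by a possibly empty path of arcs of type $i$. The *level* of a pair is the least $i$ for which it lies in $F_i$.

**(L1) Every free pair has level at most $2n-2$.**

Given $(a,b)$, put $c=c(a,b)$ and extend $a\cup b\cup c$ to a maximal independent set $M$ of $H_t$. While the current pair has $c(\cdot,\cdot)=c$ and its first entry is not $\operatorname{opt}(M_A)$, Lemma 6 supplies an $A$-arc that stays inside $M$. Follow such arcs for as long as these conditions hold, and then do the same with $B$-arcs. The path is finite, since each arc increases an entry in the order $\prec$. It ends in $F_0$, or at a pair with strictly larger $c(\cdot,\cdot)$. After at most $|C|+1\le n-1$ such paths we reach $F_0$.

**(L2) A pair of level $i\ge1$ has an arc of type $i$ to a pair of level $i$, $i-1$ or $0$.**

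Take the first arc of its path to $F_{i-1}$. This arc ends in $F_i$. If $i\ge3$, it cannot end in $F_{i-2}$, since the pair would then lie in $F_{i-2}$ itself.

### The merge

Fix an even integer $q\ge2$. Choose a residue $\rho$ modulo $q$ that minimises the number of pairs with positive level congruent to $\rho$. This number is at most $\mu^2/q$. By (L1), it is zero if $q=2n$. Call these pairs, together with those in $F_0$, the *kept* pairs.

**Phase 1.** For $j=1,\dots,q-1$, apply Lemma 7 to all pairs of positive level congruent to $\rho-j$. These levels have the same parity. By (L2), each such pair has an arc of the corresponding type to a pair that is kept, is in the same batch, or is in the next batch. All those pairs are non-adjacent when the batch begins, so the lemma applies. Afterwards, only the kept pairs are non-adjacent.

**Phase 2.** Expand every kept pair $(a,b)$, and name the new vertex $a\cup b$. It is adjacent to all of $K(A)\cup K(B)$ and to all earlier new vertices. Its adjacency to other blocks is as the invariant requires. We now have a single clique for $A\cup B$.

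This clique contains $K(A\cup B)$. Indeed, let $I=\operatorname{opt}(P)\neq\emptyset$ with $P\in L(A\cup B)$. Extend $I\cup P^*$ to a maximal independent set $M$ of $H_t$. Then $I\subseteq M_A\cup M_B\subseteq P$, so $I=\operatorname{opt}(M_A)\cup\operatorname{opt}(M_B)$. Hence $I$ either lies in $K(A)\cup K(B)$ or was created from a pair in $F_0$.

**Phase 3.** Let $z$ be a vertex of the clique outside $K(A\cup B)$, and put
$$P=(A\cup B)\setminus N\big(C\setminus N(z)\big),$$
with neighbourhoods taken in $G$. Then $z\subseteq P\in L(A\cup B)$. The set $\operatorname{opt}(P)$ is at least as heavy as $z$, and all its neighbours in $C$ are neighbours of $z$. So it dominates $z$. Deleting all such $z$ restores the invariant.

### Counting the steps

There are $n-1$ merges. The total number of dominations is the total number of expansions plus $n-1$.

For (a), let $q$ be the least even integer that is at least $\mu^{1/4}$, so that $q\le2\mu^{1/4}$. A merge uses at most $2q\mu^{3/2}\le4\mu^{7/4}$ partial dominations and at most $\mu^\theta+\mu^2/q\le2\mu^{7/4}$ expansions. The total number of steps is at most $(n-1)(8\mu^{7/4}+1)\le9\mu^{7/4}n$.

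For (b), take $q=2n$. A merge uses at most $2n^2\mu$ partial dominations and at most $\mu^\theta$ expansions. ∎

## 6. Proof of Theorem 4

We show that every sequence of steps yields a test set of improving directions, in the sense of integer programming [10]. We then build graphs that need many directions. Sets are identified with their indicator vectors.

**Lemma 8.** Suppose $s$ steps reduce $G$ to at most one vertex. Then there are vectors $\Delta_1,\dots,\Delta_s\in\mathbb Z^V$ with the following property. For all but at most two independent sets $I$ of $G$, some $I+\Delta_j$ is an independent set different from $I$ and of weight at least $\omega(I)$.

*Proof.* Let $G=G_0,\dots,G_s$ be the successive graphs. Step $j$ gives an affine map $\psi_j$ that sends the independent sets of $G_j$ injectively to independent sets of $G_{j-1}$ and preserves weight up to an additive constant. We describe $\psi_j$ and the sets it misses.

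* For an expansion, $\psi_j$ replaces the new vertex by $a$ and $b$. No independent set is missed. Put $\delta_j=0$.
* For a domination or partial domination, $\psi_j$ is the inclusion. Every missed set contains $v$ and admits the exchange of $v$ for $u$. Put $\delta_j=e_u-e_v$.
* For a clique fold, $\psi_j(J)=J+\big(1-\sum_{u\in N(v)}J_u\big)e_v$. Every missed set avoids $N[v]$. Put $\delta_j=e_v$.

In each case, if $J$ is missed, then $J+\delta_j$ is a different independent set of $G_{j-1}$ that is at least as heavy.

Put $\phi_j=\psi_1\circ\dots\circ\psi_j$, with $\phi_0$ the identity. Let $\Delta_j$ be the image of $\delta_j$ under the linear part of $\phi_{j-1}$. Let $\mathcal F_j$ be the image under $\phi_j$ of the independent sets of $G_j$. These families decrease, and $|\mathcal F_s|\le2$.

If $I\in\mathcal F_{j-1}\setminus\mathcal F_j$, then $I=\phi_{j-1}(J)$ for a set $J$ missed at step $j$. So $I+\Delta_j=\phi_{j-1}(J+\delta_j)$ is as required. ∎

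### Construction

We may assume $\varepsilon<1$. Choose a tripartite graph $H_0$ with an edge and with $\operatorname{mis}(H_0)\ge\mu(H_0)^{\theta-\varepsilon/3}$. Taking $p$ disjoint copies raises both $\operatorname{mis}$ and $\mu$ to the power $p$. For large $p$ we obtain a tripartite graph $H$, with parts $A,B,C$, such that
$$m\ge(\mu+2)^{\theta-\varepsilon/2},\qquad\text{where } m=\operatorname{mis}(H)\text{ and }\mu=\mu(H).$$

Fix $H$. For $d\ge2$, define a graph $G$ with one *arm* for each $X\in\{A,B,C\}$.

* For $1\le i\le d$, arm $X$ contains a clique $Q_{X,i}$ of *selectors* $(X,i,P)$, one for each $P\in L(X)$.
* For $X\ne Y$, the selectors $(X,i,P)$ and $(Y,i,P')$ are adjacent if $H$ has an edge between $P$ and $P'$.
* For $i\ne j$ and each unordered pair of selectors $p\in Q_{X,i}$, $q\in Q_{X,j}$, arm $X$ contains a *checker* $z_{pq}$. It is adjacent to $(Q_{X,i}\cup Q_{X,j})\setminus\{p,q\}$.

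There are no other edges. Checkers have weight $1$. The selector $(X,i,P)$ has weight $W+|P|$, where $W$ exceeds the number of checkers plus the sum of $|P|$ over all selectors. The graph has $n=O(\mu^2d^2)$ vertices.

### Width

Order each arm $X$ with its checkers first, followed by $Q_{X,1},\dots,Q_{X,d}$. Decompose the arm by adding vertices in this order, and then join the three arms. Up to complementation, every nontrivial cut separates off a single vertex or a prefix $Z$ of an arm.

We count the sets $N(S)\setminus Z$ for $S\subseteq Z$. They consist of selectors only. Fix an index $i$.

* The intersection with $Q_{X,i}\setminus Z$ is empty, all of that set, or all but one vertex. This gives at most $\mu+2$ possibilities, and only one if $Q_{X,i}\subseteq Z$.
* The intersection with the other two cliques of index $i$ is determined by $N_H(U)$, where $U$ is the union of the sets $P$ with $(X,i,P)\in S$. This gives at most $\mu$ possibilities, and only one if $Q_{X,i}\cap Z=\emptyset$.

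The prefix splits at most one clique, so there are at most $(\mu+2)^{d+1}$ sets. Thus $G$ has boolean-width at most $k=(d+1)\log_2(\mu+2)$, and $n=O_\varepsilon(k^2)$.

### Many directions are needed

Let $\pi=(M^1,\dots,M^d)$ be a sequence of maximal independent sets of $H$. Let $I_\pi$ consist of the $3d$ selectors $(X,i,M^i_X)$ and the $3\binom d2$ checkers indexed by pairs of these selectors. This gives $m^d$ distinct independent sets.

**Claim.** If $J\ne I_\pi$ is independent and $\omega(J)\ge\omega(I_\pi)$, then the vector $J-I_\pi$ determines $\pi$.

*Proof.* By the choice of $W$, the set $J$ contains one selector from each of the $3d$ cliques. Every checker in $J$ is then indexed by two of these selectors, so $J$ has at most $3\binom d2$ checkers.

Suppose the selectors of $J$ and $I_\pi$ agree in two arms. By (1), each selector $(X,i,P)$ of $J$ in the third arm has $P\subseteq M^i_X$. Hence $\omega(J)\le\omega(I_\pi)$, with equality only if $J=I_\pi$. This is a contradiction, so the selectors differ in at least two arms.

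In each such arm, choose a selector $p\in I_\pi\setminus J$. For every other selector $q$ of $I_\pi$ in that arm, $z_{pq}\in I_\pi\setminus J$. So the checkers at which $J-I_\pi$ is negative name exactly the selectors of $I_\pi$ in that arm. Two arms determine the third by (1). ∎

By the claim, each vector in Lemma 8 serves at most one $I_\pi$. So at least $m^d-2$ steps have $\Delta_j\ne0$, and none of these steps is an expansion.

With the three rules of [1], each such step deletes a vertex. In that case there are at least $m^d-2-n$ expansions. Finally,
$$m^d\ge2^{(\theta-\varepsilon/2)kd/(d+1)},$$
so $m^d-2-n\ge2^{(\theta-\varepsilon)k}$ for large $d$. ∎

## 7. What remains open

The value of $\theta$ is not determined here. If the triangle is extremal, then Theorems 2 and 3(b) already hold with $3^k$.

Theorem 3 uses partial domination. I do not know whether the three rules of [1] alone achieve an exponent below $2$. Theorem 4 shows that they cannot go below $\theta$. The running times in Theorem 2 do not depend on any choice of rules.

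## References

1. M. Vatshelle, K. Langedal, E. Großmann. Expand & Reduce: a framework bridging branch-and-reduce and dynamic programming. arXiv:2611.24211, 2026.
2. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Boolean-width of graphs. *Theoret. Comput. Sci.* 412 (2011). Preliminary version in IWPEC 2009.
3. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. H-join decomposable graphs and algorithms with runtime single exponential in rankwidth. *Discrete Appl. Math.* 158 (2010).
4. R. Belmonte, M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. *Theoret. Comput. Sci.* 511 (2013).
5. B. Bergougnoux, T. Korhonen, J. Nederlof. Tight lower bounds for problems parameterized by rank-width. STACS 2023; arXiv:2210.02117.
6. L. Butz, P. L. Hammer, D. Haussmann. Reduction methods for the vertex packing problem. *Proc. Seventh Conference on Probability Theory* (Braşov, 1982), 1985.
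7. B. Lévêque, D. de Werra. Graph transformations preserving the stability number. *Discrete Appl. Math.* 160 (2012).
8. S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6 (1977).
9. N. H. Katz, T. Tao. Bounds on arithmetic projections, and applications to the Kakeya conjecture. *Math. Res. Lett.* 6 (1999).
10. J. E. Graver. On the foundations of linear and integer linear programming I. *Math. Programming* 9 (1975).
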